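\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{On the Load-Memory Trade-off of Coded Data Shuffling:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the data shuffling problem, a master node reassigns $N$ files among $K$ cache-equipped worker nodes by broadcasting over a shared link. Under uncoded placement, Elmahdy and Mohajer determined the optimal worst-case load, and also the optimal load for every cycle structure of the shuffle when $N=K$. We give a short, self-contained proof of both results. Define the support of a missing subfile to be the set of workers that store it or request it. Each sub-message is then the XOR of the missing subfiles whose support contains a given set of workers. With this description, all workers decode by the same one-step rule, and a single parity count recovers all the sub-messages that are not sent. The argument covers $N>K$ without any matching theorem. For the converse, we adapt the averaging method of coded caching, which reduces the optimization over placements to Jensen's inequality.
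\end{abstract}

\section{Introduction}
\IEEEPARstart{D}{istributed} learning algorithms commonly redistribute their training data among the workers between iterations. This improves statistical performance, but it may require almost the whole data-set to cross the network each time. Lee et al.~\cite{lee} showed that spare storage at the workers, combined with coded broadcasting, reduces this cost. The exact trade-off between storage and communication under uncoded placement was later found by Elmahdy and Mohajer~\cite{EM}. Their answer is a compact formula, but both directions of their proof rest on long calculations. The purpose of this paper is to derive the formula from a few counting arguments.

\subsection{Related Works}
\subsubsection{Coded Data Shuffling}
Attia and Tandon~\cite{AT} proved the tight lower bound on the worst-case load by solving a linear program, and matched it for certain cache sizes. Elmahdy and Mohajer~\cite{EM} matched it for all cache sizes. For $N=K$, they also showed how the optimal load depends on the number of cycles of the shuffle. We know of no other proof of their general achievability result or of their cycle-dependent converse.

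Wan et al.~\cite{WTJCP} studied a decentralized model, in which the workers transmit to one another. For large caches, their scheme forms the multicast messages of coded caching and then applies a linear code to them. Krishnan et al.~\cite{KNL} simplified the converse for that model.

\subsubsection{Coded Caching}
Indexing subfiles and XORs by sets of users goes back to Maddah-Ali and Niesen~\cite{MN}. Yu et al.~\cite[Lemma~1]{YMA} showed that some of these XORs can be omitted and then rebuilt from sums in which every subfile occurs an even number of times. Our delivery follows this pattern.

The converse for uncoded caching~\cite{WTP,YMA} averages the acyclic bound of index coding~\cite{BBJK} and groups the bits by how many users store them. Tuninetti~\cite[proof of Theorem~1]{Tun} gives a particularly compact version, with a random ordering of the users and a binomial identity of the same form as our Lemma~\ref{lm:rho}. Our converse is an adaptation of this method, and we claim no novelty for the method itself.

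\subsection{Main Contributions}
The trade-off proved here is due to~\cite{EM}. So are the placement and, for $N=K$, the transmitted code. Our contribution is a different description of that code and the shorter analysis that it allows. No result of~\cite{EM} or of the other works above is assumed.
\begin{itemize}
\item \emph{One decoding rule.} The proof in \cite[Appendices~A and~B]{EM} expands nested sums in three cases: direct decoding, successive cancellation, and interference alignment at an ``ignored'' worker. We define the sub-messages through supports, in a way that is symmetric in all $K$ workers. Every missing subfile is then the only unknown term of one sub-message (Lemma~\ref{lm:decode}).
\item \emph{One parity count.} The saving from the ignored worker and the saving from the cycles are separate computations in \cite[Appendices~B and~C]{EM}. Both follow from Lemma~\ref{lm:parity}, whose proof is the observation that a certain product equals $0$ or $2$.
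\item \emph{No inclusion-exclusion.} The converse in \cite[Appendices~D--F]{EM} combines alternating inequalities for unions of sets, using explicit multipliers whose nonnegativity needs a two-sided induction. We compute the contribution of each bit separately and apply Jensen's inequality once.
\item \emph{No matchings.} For $N>K$, the proof in \cite[Appendix~G]{EM} splits the shuffle into permutations by Hall's theorem. Our analysis only requires that each worker request at most one file at a time, so the requests can be grouped arbitrarily.
\end{itemize}

\subsection{Paper Outline}
Section~\ref{sec:model} gives the model, the results and an example, and Section~\ref{sec:placement} describes the placement. Sections~\ref{sec:achv} and~\ref{sec:converse} prove achievability and the converse for $N=K$. Section~\ref{sec:general} treats $N\geq K$, and Section~\ref{sec:conclusion} concludes. The four lemmas are proved in the appendices.

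\section{Problem Formulation and Main Results}\label{sec:model}
\subsection{Formulation of the Shuffling Problem}
We write $[K]=\{1,\dots,K\}$ and set $\binom{n}{k}=0$ for $0\leq n<k$. The master node holds files $F^1,\dots,F^N$, each made of $B$ bits, and all $NB$ bits are independent and uniform. There are $K\geq2$ workers, identified with the elements of $[K]$, and $q=N/K$ is an integer. Worker $k$ processes the files indexed by $u(k)$ in the current iteration and those indexed by $d(k)$ in the next one. Each of $u$ and $d$ partitions $[N]$ into $K$ sets of size $q$. We regard $u$ as fixed and call $d$ the \emph{shuffle}.

Each worker has a cache of $SB$ bits, where $q\leq S\leq N$, and we put $\widehat S=S/q$. The placement is \emph{uncoded}: a cache holds a subset of the bits of the files, including all files that the worker currently processes. The positions of the cached bits depend neither on $d$ nor on the contents of the files.

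Once $d$ is announced, the master node broadcasts a message $\cX$ of $R(d)B$ bits. We call $R(d)$ the \emph{load}. From $\cX$ and its cache, worker $k$ must recover the files indexed by $d(k)$ and fill its cache for the next iteration. As usual, $B$ is taken large enough for files to be split in the required proportions, with irrational proportions understood in the limit $B\to\infty$.

\subsection{File Transition Graph}
The \emph{owner} $o(j)$ and the \emph{recipient} $r(j)$ of $F^j$ are the workers with $j\in u(o(j))$ and $j\in d(r(j))$. The file transition graph $\cG$ has vertex set $[K]$ and one edge from $o(j)$ to $r(j)$ for each $j\in[N]$.

In the \emph{canonical setting} $N=K$, we number the files so that $o(j)=j$. Then $d$ is a permutation of $[K]$ and $\cG$ is a disjoint union of cycles, where a fixed point counts as a cycle. Let $\cD_\cG$ be the set of shuffles whose graph is isomorphic to $\cG$, which is the conjugacy class of $d$. As in \cite[Section~II-B]{EM}, the load of a scheme for the graph $\cG$ is\footnote{The average is needed for a lower bound. If $S\geq2$, a placement that happens to suit one particular $d$ can have $R(d)=0$.}
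\[
R(\cG)=\frac{1}{|\cD_\cG|}\sum_{d\in\cD_\cG}R(d).
\]

\subsection{Main Results}
For $\gamma,s\in[K]$, let
\begin{equation}\label{eq:rho}
\rho_\gamma(s)=\frac{\binom{K-1}{s}-\binom{\gamma-1}{s}}{\binom{K-1}{s-1}},
\end{equation}
and extend $\rho_\gamma$ to the interval $[1,K]$ by linear interpolation. This function is convex (Lemma~\ref{lm:rho}), so it is the lower convex envelope of its $K$ corner points. Note that $\rho_\gamma\leq\rho_1$, and that $\rho_1(s)=(K-s)/s$ for integer $s$.

\begin{theorem}[{\cite[Theorems~1 and~2]{EM}}]\label{thm:achv}
Let $N=K$ and $1\leq S\leq K$. There is a scheme with uncoded placement which, in every iteration, serves every shuffle with $\gamma$ cycles at load $\rho_\gamma(S)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~3]{EM}}]\label{thm:converse}
Let $N=K$ and $1\leq S\leq K$. If $\cG$ has $\gamma$ cycles, then every scheme with uncoded placement satisfies $R(\cG)\geq\rho_\gamma(S)$.
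\end{theorem}

These theorems are proved in Sections~\ref{sec:achv} and~\ref{sec:converse}. Together they give the exact trade-off in the canonical setting.

\begin{corollary}[{\cite[Corollary~1]{EM}}]
For $N=K$, the optimal load for a graph with $\gamma$ cycles is $\rho_\gamma(S)$, and one placement attains it for all graphs simultaneously.
\end{corollary}

The result for the general setting is proved in Section~\ref{sec:general}.

\begin{theorem}[{\cite[Theorems~4 and~5]{EM}}]\label{thm:general}
Let $N=qK$ and $q\leq S\leq N$. Under uncoded placement, the optimal value of the worst-case load $\max_d R(d)$ is $q\,\rho_1(\widehat S)$. For integer $\widehat S$, this is
\[
\frac NK\cdot\frac{\binom{K-1}{\widehat S}}{\binom{K-1}{\widehat S-1}}=\frac NK\cdot\frac{K-\widehat S}{\widehat S}.
\]
\end{theorem}

\subsection{Illustrative Example}
\noindent\textbf{Example 1:} Take $N=K=4$ and $S=2$, and let workers $1,2,3,4$ request $F^2,F^3,F^4,F^1$, as in \cite[Example~1]{EM}. Each file has three subfiles, which we label by the two workers that store them. For instance, $F^1=(F^1_{12},F^1_{13},F^1_{14})$. The support of a missing subfile consists of these two workers and the recipient. The eight missing subfiles are
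\[
\begin{array}{c|cccc}
\text{support}&123&124&134&234\\ \hline
\text{subfiles}&F^2_{23},\,F^3_{13}&F^1_{12},\,F^2_{24}&F^1_{13},\,F^4_{14}&F^3_{34},\,F^4_{24}
\end{array}
\]
For a pair $\Delta$ of workers, let $X_\Delta$ be the XOR of the subfiles whose support contains $\Delta$. The master node sends $X_{12}$, $X_{13}$ and $X_{23}$, so the load is $1=\rho_1(2)$. Every subfile occurs twice or not at all in $X_{12}\oplus X_{23}\oplus X_{24}$. Hence each worker can compute
\[
X_{12}\oplus X_{23}=X_{24}=F^1_{12}\oplus F^2_{24}\oplus F^3_{34}\oplus F^4_{24},
\]
and likewise $X_{14}$ and $X_{34}$. In $X_{24}$, worker $4$ lacks only $F^1_{12}$ and worker $2$ lacks only $F^3_{34}$, so each obtains a subfile that it needs. The other six subfiles are decoded in the same way.\hfill$\blacklozenge$

\section{Cache Placement}\label{sec:placement}
Suppose that $s=\widehat S$ is an integer. Split each file into $\binom{K-1}{s-1}$ subfiles of equal size,
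\begin{equation}\label{eq:placement}
F^j=\bigl(F^j_T:\ T\subseteq[K],\ |T|=s,\ o(j)\in T\bigr),
\end{equation}
and store $F^j_T$ at exactly the workers in $T$. A worker then holds its own $q$ files and a fraction $(s-1)/(K-1)$ of each of the other $q(K-1)$ files. The total is $qs=S$, as required. This is the placement of~\cite{EM}, with the owner included in the label.

If $\widehat S=\alpha s+(1-\alpha)(s+1)$ for an integer $s$ and $0<\alpha<1$, we use memory-sharing. We run the scheme with parameter $s$ on a fraction $\alpha$ of every file, and the scheme with parameter $s+1$ on the rest. Cache sizes and loads combine linearly, and $\rho_\gamma$ is linear on $[s,s+1]$. It therefore suffices to prove all achievability claims for integer $\widehat S=s$.

\section{Coded Shuffling for the Canonical Setting: Proof of Theorem~\ref{thm:achv}}\label{sec:achv}
Call a set of files a \emph{layer} if their recipients are distinct. The \emph{components} of a layer are the connected components of the undirected graph on $[K]$ formed by its edges, including isolated vertices. In the canonical setting, all $K$ files form one layer, whose components are the cycles of $\cG$.

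We show, for any $N$, that \emph{a layer with $\gamma$ components can be delivered to its recipients at load $\rho_\gamma(s)$}. Fix such a layer.

\subsection{Encoding}
A subfile $F^j_T$ of a file in the layer is \emph{missing} if $r(j)\notin T$. Its \emph{support} is the set $T\cup\{r(j)\}$. A support has $s+1$ elements, among them the two distinct workers $o(j)$ and $r(j)$. For every $\Delta\subseteq[K]$ with $|\Delta|=s$, define the sub-message
\begin{equation}\label{eq:X}
X_\Delta=\text{the XOR of all missing subfiles whose support contains }\Delta,
\end{equation}
where an empty XOR is the zero string.

Choose one worker from each component other than the component of worker $K$. Call the resulting set $L$, so that $L\subseteq[K-1]$ and $|L|=\gamma-1$. The master node broadcasts
\begin{equation}\label{eq:sent}
\cX=\bigl(X_\Delta:\ \Delta\subseteq[K-1],\ \Delta\not\subseteq L\bigr).
\end{equation}
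These are $\binom{K-1}{s}-\binom{\gamma-1}{s}$ sub-messages, each of the size of one subfile. The load is therefore $\rho_\gamma(s)$.

\subsection{Decoding}
The first lemma shows that a worker who knows all the sub-messages can decode. The second supplies those that were not sent.

\begin{lemma}\label{lm:decode}
Let $F^j_T$ be missing, and let $\Delta=(T\cup\{r(j)\})\setminus\{o(j)\}$. Then $F^j_T$ is a term of $X_\Delta$, and worker $r(j)$ stores every other term.
\end{lemma}

\begin{lemma}\label{lm:parity}
Let $C_1,\dots,C_s$ be disjoint subsets of $[K]$. Suppose that either they cover $[K]$, or each of them is a component. Then
\begin{equation}\label{eq:parity}
\bigoplus_{c_1\in C_1,\ \dots,\ c_s\in C_s}X_{\{c_1,\dots,c_s\}}=0.
\end{equation}
\end{lemma}

The proofs are in Appendices~\ref{app:decode} and~\ref{app:parity}. Every worker recovers the unsent sub-messages $X_\Delta$ in two steps.
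\begin{enumerate}
\item If $\Delta\subseteq L$, take $C_1,\dots,C_s$ to be the components of the elements of $\Delta$. All index sets in~\eqref{eq:parity} lie in $[K-1]$, and $\Delta$ is the only one contained in $L$. So $X_\Delta$ is an XOR of transmitted sub-messages. The worker now knows $X_\Delta$ for every $\Delta\subseteq[K-1]$.
\item If $K\in\Delta$, take $C_1,\dots,C_{s-1}$ to be the singletons of $\Delta\setminus\{K\}$, and let $C_s$ be the rest of $[K]$. Then $\Delta$ is the only index set in~\eqref{eq:parity} that contains $K$. So $X_\Delta$ is an XOR of sub-messages already known.
\end{enumerate}
By Lemma~\ref{lm:decode}, each recipient now obtains all of its missing subfiles, and the layer is delivered.

\subsection{Cache Updating and Subfile Relabeling}\label{sec:update}
After all files have been delivered, $r(j)$ becomes the owner of $F^j$. Let $\tau$ be the permutation of $[K]$ that swaps $o(j)$ and $r(j)$, or the identity if they are equal. Rename each $F^j_T$ as $F^j_{\tau(T)}$. The new labels are exactly the $s$-sets containing $r(j)$, as~\eqref{eq:placement} requires. Since $o(j)\in T$, we have $\tau(T)\subseteq T\cup\{r(j)\}$. Thus every worker that must store the renamed subfile has either cached it or just decoded it, and the other workers discard it. The placement is restored with no further transmission, so the scheme can be repeated in every iteration. Theorem~\ref{thm:achv} follows.\hfill$\blacksquare$

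\begin{remark}
For $N=K$ and $\Delta\subseteq[K-1]$, the sub-message~\eqref{eq:X} equals the one in \cite[Section~IV-A]{EM} once the dummy and repeated terms of the latter are removed. The relations in Step~1 are those of \cite[Lemma~3]{EM}. Step~2 shows that the sum used by the ignored worker in \cite[Lemma~2]{EM} is just another member of the family~\eqref{eq:X}. This is why that worker needs no separate analysis.
\end{remark}

\section{Converse for the Canonical Setting: Proof of Theorem~\ref{thm:converse}}\label{sec:converse}
Fix any scheme with uncoded placement. We use the acyclic bound of index coding and a binomial identity, which are proved in Appendices~\ref{app:acyclic} and~\ref{app:rho}.

\begin{lemma}\label{lm:acyclic}
Let $d$ be a shuffle and let $w_1,\dots,w_m$ be distinct workers. Let $Y_a$ consist of the bits of $F^{d(w_a)}$ stored by none of $w_1,\dots,w_a$. Then $R(d)B\geq\sum_{a=1}^m|Y_a|$.
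\end{lemma}

\begin{lemma}\label{lm:rho}
For $n,\gamma\in[K]$,
\begin{equation}\label{eq:sum}
\rho_\gamma(n)=\sum_{a=1}^{K-\gamma}\frac{\binom{K-n}{a}}{\binom{K-1}{a}}.
\end{equation}
Moreover, $\rho_\gamma$ is nonincreasing and convex on $[1,K]$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:converse}]
Fix $d\in\cD_\cG$. Write each cycle as a list $c,d(c),\dots,d^{\ell-1}(c)$, where $\ell$ is its length. Delete the last entry of each list, and concatenate what remains into $w_1,\dots,w_{K-\gamma}$. Each $d(w_a)$ is either $w_{a+1}$ or a deleted entry, so
\begin{equation}\label{eq:order}
d(w_a)\notin\{w_1,\dots,w_a\}.
\end{equation}

Let $\pi$ be a uniformly random permutation of $[K]$, so that $\pi d\pi^{-1}$ is uniform on $\cD_\cG$. Apply Lemma~\ref{lm:acyclic} to this shuffle and the workers $\pi(w_1),\dots,\pi(w_{K-\gamma})$.

Consider a bit $b$ of a file $F^j$, and let $n_b\in[K]$ be the number of workers that store it, including the owner $j$. This bit lies in $Y_a$ exactly when $\pi(d(w_a))=j$ and none of $\pi(w_1),\dots,\pi(w_a)$ stores it. The first event has probability $1/K$. Given that event, \eqref{eq:order} shows that $\{\pi(w_1),\dots,\pi(w_a)\}$ is a uniform $a$-subset of $[K]\setminus\{j\}$. Hence
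\[
\Pr(b\in Y_a)=\frac1K\cdot\frac{\binom{K-n_b}{a}}{\binom{K-1}{a}}.
\]
Taking expectations in Lemma~\ref{lm:acyclic} and using~\eqref{eq:sum}, we obtain
\[
R(\cG)\ \geq\ \frac1{KB}\sum_b\rho_\gamma(n_b)\ \geq\ \rho_\gamma\Bigl(\frac1{KB}\sum_b n_b\Bigr)\ \geq\ \rho_\gamma(S),
\]
where $b$ runs over all $KB$ bits. The second inequality is Jensen's. The third holds because $\rho_\gamma$ is nonincreasing and $\sum_b n_b$, the total size of the cache contents, is at most $KSB$.
\end{IEEEproof}

\section{Coded Shuffling for the General Setting: Proof of Theorem~\ref{thm:general}}\label{sec:general}
\subsection{A Delivery Scheme for Any Shuffle}
Number the $q$ files requested by each worker from $1$ to $q$ in any order. The files that receive the same number have distinct recipients, so they form a layer. Deliver the $q$ layers one after another as in Section~\ref{sec:achv}, and then update the caches as in Section~\ref{sec:update}. Each layer costs at most $\rho_1(\widehat S)$, so $R(d)\leq q\,\rho_1(\widehat S)$ for every $d$.

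\subsection{Optimality in the Worst Case}
Take any scheme with uncoded placement. For each permutation $\sigma$ of $[K]$ with a single cycle, consider the shuffle $d(k)=u(\sigma(k))$. Regard the $q$ files of each owner as one file of $qB$ bits. On these shuffles, the scheme is then a canonical scheme with cache size $\widehat S$ and loads $R(d)/q$. By Theorem~\ref{thm:converse} with $\gamma=1$, the average of these loads is at least $\rho_1(\widehat S)$. Hence $\max_dR(d)\geq q\,\rho_1(\widehat S)$, which proves Theorem~\ref{thm:general}.\hfill$\blacksquare$

\subsection{A Graph-Based Bound}
The same delivery works for any partition of the files into layers, which gives the following bound.

\begin{corollary}\label{cor:layers}
If the files of a shuffle are partitioned into layers with $\gamma_1,\dots,\gamma_p$ components, then the load $\sum_{i=1}^p\rho_{\gamma_i}(\widehat S)$ is achievable.
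\end{corollary}

When every layer is a permutation of $[K]$, this is \cite[Corollary~2]{EM}. Other layers can do better. The example of \cite[Section~VI-E]{EM}, with $K=5$, $N=10$ and $\widehat S=1$, consists of five pairwise exchanges. There, splitting into permutations gives load $8$, and a separate code is exhibited with load $5$. Taking each exchange as a layer, Corollary~\ref{cor:layers} gives $5\rho_4(1)=5$ directly.

\section{Conclusion}\label{sec:conclusion}
We have reproved the exact load-memory trade-off of coded data shuffling under uncoded placement by elementary counting. The delivery rests on the fact that the support of a missing subfile contains both its owner and its recipient. This fact isolates the wanted subfile in a sub-message, and it also produces the relations associated with the cycles. As in~\cite{EM}, the optimal load for an arbitrary file transition graph with $N>K$ is not determined here.

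\appendices
\section{Proof of Lemma~\ref{lm:decode}}\label{app:decode}
Put $k=r(j)$. The support of $F^j_T$ is $\Delta\cup\{o(j)\}$, so $F^j_T$ is a term of $X_\Delta$. Consider any term of $X_\Delta$ that worker $k$ does not store. Its support contains $\Delta$, and $k\in\Delta$, so its recipient is $k$. Since recipients in a layer are distinct, it is a subfile of $F^j$. Its support therefore contains $\Delta\cup\{o(j)\}$, and equals this set because both have $s+1$ elements. So the term is $F^j_T$.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lm:parity}}\label{app:parity}
A missing subfile with support $J$ occurs in~\eqref{eq:parity} exactly $\prod_{a=1}^s|J\cap C_a|$ times. Since $|J|=s+1$, this product is $0$, $1$ or $2$. It is $1$ only if $J$ has one element in each $C_a$ and one element outside their union. This is impossible if the sets cover $[K]$. It is also impossible if they are components, because $J$ contains the owner and the recipient of the subfile, which are distinct and lie in the same component. Hence every subfile cancels.\hfill$\blacksquare$

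\section{Proof of Lemma~\ref{lm:acyclic}}\label{app:acyclic}
The sets $Y_1,\dots,Y_m$ lie in different files, so they are disjoint. Let $E$ consist of all other bits of the files. Worker $w_a$ stores no bit of $Y_a,\dots,Y_m$, so its cache is determined by $E,Y_1,\dots,Y_{a-1}$. This cache and $\cX$ determine $F^{d(w_a)}$, and hence $Y_a$. By induction on $a$, the pair $(\cX,E)$ determines $Y_1,\dots,Y_m$. Therefore
\[
\sum_{a=1}^m|Y_a|=H(Y_1,\dots,Y_m\mid E)\leq H(\cX\mid E)\leq R(d)B,
\]
as claimed.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lm:rho}}\label{app:rho}
Count in two ways the pairs of disjoint subsets of $[K-1]$ of sizes $n-1$ and $a$, and then apply Pascal's rule. This gives
\[
\binom{K-1}{n-1}\frac{\binom{K-n}{a}}{\binom{K-1}{a}}=\binom{K-1-a}{n-1}=\binom{K-a}{n}-\binom{K-1-a}{n}.
\]
The sum over $a=1,\dots,K-\gamma$ telescopes to $\binom{K-1}{n}-\binom{\gamma-1}{n}$, which proves~\eqref{eq:sum}. For $1\leq n<K$, the difference $\binom{K-n}{a}-\binom{K-n-1}{a}=\binom{K-n-1}{a-1}$ is nonnegative and nonincreasing in $n$. So each summand in~\eqref{eq:sum} is a nonincreasing convex sequence in $n$. Their sum has the same two properties, and so does its linear interpolation.\hfill$\blacksquare$

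\end{document}
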